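\documentclass[reqno,12pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}

\def\arXiv#1{\href{http://arxiv.org/abs/#1}{arXiv:#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\Lone}{\mathcal L_1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}

\numberwithin{equation}{section}

\title[Relaxation for Witten Lindbladians by monotonicity]
{RELAXATION FOR WITTEN LINDBLADIANS BY MONOTONICITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Becker and Zworski: on the line,
the Lindblad evolution with jump operator $a=h\partial_x+V'$ relaxes in
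trace norm at the sharp rate $\lambda_1(h)/(2h)$, where $\lambda_1(h)$
is the spectral gap of $a^*a$. The kernel is carried by an
order-preserving random flow, so its increments stay below those of one
monotone solution of a scalar heat equation. A sum of rank-one
operators and an integration by parts turn this into the trace-norm
bound. The initial kernel need not be differentiable.
\end{abstract}

\maketitle

\section{Statement of the result and background}
\label{s:int}

Fix $h>0$ and a confining potential $V$ on $\RR$; the hypotheses on $V$
are listed in \eqref{eq:assV}. The Witten Lindbladian is
\begin{equation}
 \cL T=h^{-1}\big(aTa^*-\tfrac12(HT+TH)\big),\qquad
 a:=h\partial_x+V',\qquad H:=a^*a .
 \label{eq:L}
\end{equation}
Put $\nu:=e^{-V/h}$, and shift $V$ so that $d\mu:=\nu^2dx$ is a
probability measure. With $\lambda_1(h)$ denoting the smallest positive
eigenvalue of $H$, let
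\[
 \Pi:=|\nu\ra\la\nu|,\qquad \gamma_h:=\lambda_1(h)/(2h).
\]
We write $\|\cdot\|$ for the norm of $L^2(\mu)$,
$\mu(f):=\int f\,d\mu$, and $\Lone$ for the trace class. The initial
data are operators $T\in\Lone(L^2(\RR))$ with Schwartz kernel
$\nu(x)r(x,y)\nu(y)$, where $r\in C^1$ and
\begin{equation}
 \rho(x):=r(x,x)\in L^2(\mu),\qquad
 |\partial_yr(x,y)|\leq G_0(y),\qquad G_0\in L^2(\mu).
 \label{eq:assr}
\end{equation}
Our aim is a simpler proof of the main result of \cite{BZ}.

\begin{theo}[Becker--Zworski]
\label{t:main}
Every such $T$ with $\tr T=1$ satisfies
\begin{equation}
 \|e^{t\cL}T-\Pi\|_{\Lone}\leq C_{h,V}\,e^{-\gamma_ht}
 \big(\|T\|_{\Lone}+\|\rho-1\|+\|G_0\|\big),\qquad t\geq0,
 \label{eq:main}
\end{equation}
where $C_{h,V}$ depends only on $h$ and $V$. The estimate fails if
$\gamma_h$ is replaced by any larger number.
\end{theo}

\noindent
{\bf Remarks.} 1. The regularity of $r$ and the bound on $\partial_yr$
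enter only through
\begin{equation}
 |r(x,y)-r(x,z)|\leq|b(y)-b(z)|,\qquad
 b\in L^2(\mu)\ \text{nondecreasing},
 \label{eq:assb}
\end{equation}
with $b(y)=\int_0^yG_0$. The proof applies to any Borel kernel
satisfying \eqref{eq:assb} and $\rho\in L^2(\mu)$, with $\|b\|$ in place
of $\|G_0\|$. This covers the absolutely continuous kernels anticipated
in \cite[Remark~1]{BZ}, and it also allows jumps.

\noindent
2. With the explicit function $\psi$ of \eqref{eq:psi}, we obtain
\begin{equation}
 C_{h,V}=\max\big(2e,\ (8\gamma_h/h)^{1/2}\|\psi\|\big).
 \label{eq:const}
\end{equation}
This is compared with the constant of \cite{BZ} at the end of
\S\ref{s:proof}.

\medskip

The operator $a$ is the differential of Witten \cite{Wi}.
Leng--Ding--Chen--Lin \cite{LDCL} used it as a jump operator in a
Lindblad equation \cite{Li}, in connection with sampling from $\mu$.
The proof of Theorem~\ref{t:main} in \cite{BZ} differentiates the
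equation for the kernel in $y$ and bounds the derivative by a maximum
principle for a degenerate parabolic operator. The majorant evolves
under the partner Hamiltonian $aa^*$. A weighted smoothing estimate for
that operator then supplies the input for a weighted Hilbert--Schmidt
factorisation.

We need no maximum principle, no differentiated equation, no partner
Hamiltonian and no weighted smoothing estimate. Two Langevin particles
driven by the same noise never cross, and so \eqref{eq:assb} passes to
later times by taking an expectation (Proposition~\ref{p:order}). The
trace norm of the off-diagonal part is then bounded by a
\emph{linear} functional of the evolved $b$. One integration by parts
writes this functional as a scalar product with a fixed element of
$L^2(\mu)$ (Lemma~\ref{l:trace}), and the spectral theorem for $H$ gives
the rate. Like that of \cite{BZ}, the argument is one-dimensional.

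The assumptions on $V\in C^\infty(\RR;\RR)$ are those of \cite{BZ}:
\begin{equation}
 V^{(k)}=\mathcal O(\la x\ra)\ \ (k\geq1),\qquad V''\geq-C_0,\qquad
 xV'(x)\geq x^2/C_1-C_1 .
 \label{eq:assV}
\end{equation}
The potential $|V'|^2-hV''$ of the Schr\"odinger operator $H$ then tends
to $+\infty$. Hence $H$ has discrete spectrum, and $\gamma_h>0$. Also,
$\ker H=\ker a=\mathbb C\nu$. As in \cite{BZ}, $e^{t\cL}$ is the
semigroup constructed by Davies \cite{Da}. All we use about it is that
it is strongly continuous on $\Lone$, and that its generator is given by
\eqref{eq:L} on the operators $|u\ra\la v|$ with $u,v\in C_c^\infty$.

\medskip
\noindent
{\sc Attribution.} The conjugation by $\nu$ and the subtraction of the
diagonal are taken from \cite{BZ}, and \eqref{eq:rankone} is an
unweighted form of the Volterra argument of \cite[Lemma~6]{BZ}. For
positive $T$, the appendix of \cite{BZ} (by ChatGPT~6) already compares
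the kernel with increments of a monotone function, using the maximum
principle. Coupling by a common noise is classical, as is the
representation of Lindblad semigroups by stochastic equations
\cite{Ho}. The acknowledgements of \cite{BZ} mention an earlier
probabilistic argument giving the rate $\gamma_h/2$. We have not seen
it, and we claim no novelty for Lemma~\ref{l:flow}.

\section{The kernel and the Langevin flow}
\label{s:flow}

From now on we identify $L^2(\mu)$ with $L^2(\RR)$ by $f\mapsto\nu f$,
and the operator $T$ with its kernel $r$. The kernel
$f\otimes g:=f(x)g(y)$ has trace norm $\|f\|\|g\|$ and trace $\mu(fg)$,
and $\Pi=1\otimes1$. Since $a(\nu f)=h\nu f'$, the operator $-H/(2h)$
becomes
\[
 Q:=\tfrac12h\partial_x^2-V'\partial_x
   =\tfrac12h\,\nu^{-2}\partial_x\,\nu^2\partial_x ,
\]
and \eqref{eq:L} becomes
\begin{equation}
 \cL(f\otimes g)=Qf\otimes g+f\otimes Qg+h\,f'\otimes g',
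 \qquad f,g\in C_c^\infty .
 \label{eq:Ltensor}
\end{equation}
Functions in the domain $D(Q)$ are $C^1$ and have derivative in
$L^2(\mu)$. The kernel of $Q$ consists of the constants, and the rest of
$\Spec(-Q)$ lies in $[\gamma_h,\infty)$. Equivalently,
\begin{equation}
 \|f-\mu(f)\|^2\leq\frac h{2\gamma_h}\|f'\|^2 .
 \label{eq:poincare}
\end{equation}
Applied to truncations of $f$, this also shows that $f'\in L^2(\mu)$
implies $f\in L^2(\mu)$.

Let $W_t$ be a standard Brownian motion. Using the same $W$ for all
$x$, solve
\[
 X_t(x)=x-\int_0^tV'(X_s(x))\,ds+\sqrt h\,W_t .
\]
For each path of $W$ this is an ordinary differential equation for
$X_t-\sqrt hW_t$, with a vector field of at most linear growth. So $X_t$
is an \emph{increasing} diffeomorphism of $\RR$, with
\begin{equation}
 0<\partial_xX_t=\exp\Big(-\int_0^tV''(X_s)\,ds\Big)\leq e^{C_0t}.
 \label{eq:jac}
\end{equation}
We recall the basic facts about the Langevin diffusion
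\cite[Chapters 1 and 3]{BGL}: the measure $\mu$ is invariant, and
$\EE f(X_t(x))=e^{tQ}f(x)$ almost everywhere for $f\in L^2(\mu)$.

The right side of \eqref{eq:Ltensor} is the generator of the pair
$(X_t(x),X_t(y))$. This leads to the following formula.

\begin{lemm}
\label{l:flow}
The maps $e^{t\cL}$ are trace-preserving contractions of $\Lone$, and
\begin{equation}
 (e^{t\cL}r)(x,y)=\EE\,r(X_t(x),X_t(y))\quad\text{almost everywhere}.
 \label{eq:flow}
\end{equation}
\end{lemm}

\begin{proof}
Call the right side $\Phi_tr$. By the invariance of $\mu$,
\[
 \EE\big(\|f\circ X_t\|\,\|g\circ X_t\|\big)\leq\|f\|\|g\|,\qquad
 \EE\,\mu\big((fg)\circ X_t\big)=\mu(fg).
\]
Diffeomorphisms preserve null sets, so we can apply this term by term to
the singular value expansion of $r$. Thus $\Phi_t$ is a trace-preserving
contraction of $\Lone$. It is a semigroup by the Markov property. Let
$\cD$ be the span of the kernels $f\otimes g$ with $f,g\in C_c^\infty$,
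which is dense in $\Lone$. It\^o's product rule and \eqref{eq:Ltensor}
give
\[
 \Phi_tr=r+\int_0^t\Phi_s\cL r\,ds,\qquad r\in\cD .
\]
So $\Phi_t$ is strongly continuous, and its generator agrees with $\cL$
on $\cD$.

It remains to check domains. If $f\in C_c^\infty$, then
$F:=f\circ X_t\in C_c^\infty$. From \eqref{eq:jac}, its derivative in
$x$, and $V',V'''=\mathcal O(\la x\ra)$, we get
\[
 |F|+|F'|\leq C,\qquad |QF|\leq C\la x\ra+C\int_0^t\la X_s\ra\,ds,
\]
with a non-random $C=C(f,t)$. By invariance, $\EE\|QF\|^2<\infty$.
Hence, for $r\in\cD$, we have $\Phi_tr=\EE R$ with a random $R\in\cD$
satisfying $\EE\|\cL R\|_{\Lone}<\infty$. Both generators are closed, so
both are defined on $\Phi_tr$ and send it to $\EE\,\cL R$. It follows
that $\partial_s(e^{(t-s)\cL}\Phi_sr)=0$. This gives
$e^{t\cL}=\Phi_t$ on $\cD$, and therefore on $\Lone$.
\end{proof}

Because the flow preserves order, it also preserves \eqref{eq:assb}.

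\begin{prop}
\label{p:order}
Suppose that $r\in\Lone$ satisfies \eqref{eq:assb} and that
$\rho\in L^2(\mu)$. For $t>0$, the function $b_t:=e^{tQ}b\in D(Q)$ is
nondecreasing, and $e^{t\cL}r=(e^{tQ}\rho)\otimes1+k_t$, where
\[
 k_t(x,x)=0,\qquad |k_t(x,y)-k_t(x,z)|\leq|b_t(y)-b_t(z)| .
\]
\end{prop}

\begin{proof}
For every path, $y\mapsto b(X_t(y))$ is nondecreasing. Its expectation
equals the continuous function $b_t$ almost everywhere. By monotonicity,
the expectation exists and equals $b_t$ everywhere. Put
\[
 k_t(x,y):=\EE\big[r(X_t(x),X_t(y))-\rho(X_t(x))\big].
\]
This vanishes for $x=y$, and \eqref{eq:flow} gives the decomposition.
If $z<y$, then $X_t(z)<X_t(y)$, and \eqref{eq:assb} yields
\[
 |k_t(x,y)-k_t(x,z)|\leq\EE\big[b(X_t(y))-b(X_t(z))\big]
 =b_t(y)-b_t(z).\qedhere
\]
\end{proof}

\section{A rank-one decomposition and proof of Theorem \ref{t:main}}
\label{s:proof}

Define $\sigma$, and choose any primitive $\psi$, by
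\begin{equation}
 \sigma(s):=\big(\mu((-\infty,s))\,\mu((s,\infty))\big)^{1/2},\qquad
 \psi'=\sigma/\nu^2 .
 \label{eq:psi}
\end{equation}

\begin{lemm}
\label{l:trace}
We have $\psi\in L^2(\mu)$. If $\beta\in D(Q)$ is nondecreasing and $k$
is a Borel function with $k(x,x)=0$ and
$|k(x,y)-k(x,z)|\leq|\beta(y)-\beta(z)|$, then
\begin{equation}
 \|k\|_{\Lone}\leq2\int_\RR\sigma\beta'\,ds
 =-\frac4h\int_\RR\psi\,Q\beta\,d\mu .
 \label{eq:trace}
\end{equation}
\end{lemm}

\begin{proof}
For the first claim we may take $\psi(0)=0$, and the two half-lines are
treated alike. By \eqref{eq:assV}, there is $c>0$ such that
$V(x)/h-cx^2$ increases for large $x$. Hence
\[
 \nu(y)/\nu(s)\leq Ce^{-c(y^2-s^2)}\leq Ce^{-cy(y-s)},\qquad
 0\leq s\leq y .
\]
Squaring and integrating in $y$ gives $\sigma(s)\leq C\nu(s)$.
Integrating in $s$ then gives
$\nu(y)\psi(y)\leq C\int_0^y\nu(y)/\nu(s)\,ds\leq C/y$. So
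$\psi\in L^2(\mu)$.

Each $k(x,\cdot)$ is locally Lipschitz. Thus
$k(x,y)=\int_x^yu_s(x)\,ds$, where $u_s(x)$ is jointly measurable and
$|u_s(x)|\leq\beta'(s)$. In other words,
\begin{equation}
 k=\int_\RR\Big((u_s\mathbf 1_{(-\infty,s)})\otimes\mathbf 1_{(s,\infty)}
 -(u_s\mathbf 1_{(s,\infty)})\otimes\mathbf 1_{(-\infty,s)}\Big)\,ds .
 \label{eq:rankone}
\end{equation}
Each of the two rank-one operators has trace norm at most
$\beta'(s)\sigma(s)$. This proves the inequality in \eqref{eq:trace}.

For the equality, write $\sigma\beta'=\psi'\,\nu^2\beta'$ and integrate
by parts on $[-N,N]$, using $(\nu^2\beta')'=2h^{-1}\nu^2Q\beta$. Since
$\psi,\beta'\in L^2(\mu)$, the function $\psi\nu^2\beta'$ is in
$L^1(dx)$. The boundary terms therefore tend to zero along a sequence
$N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $b(y):=\int_0^yG_0$. By \eqref{eq:assr} and \eqref{eq:poincare},
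condition \eqref{eq:assb} holds and
\begin{equation}
 \|b-\mu(b)\|\leq(h/2\gamma_h)^{1/2}\|G_0\| .
 \label{eq:bG}
\end{equation}
For $t\geq1/\gamma_h$, the function $\lambda e^{-t\lambda}$ decreases on
$[\gamma_h,\infty)$. Proposition~\ref{p:order}, Lemma~\ref{l:trace} with
$\beta=b_t$, and the spectral theorem give, for such $t$,
\begin{align*}
 \|e^{t\cL}T-\mu(\rho)\Pi\|_{\Lone}
 &\leq\|e^{tQ}\rho-\mu(\rho)\|+4h^{-1}\|\psi\|\,\|Qe^{tQ}b\|\\
 &\leq e^{-\gamma_ht}\big(\|\rho-\mu(\rho)\|
   +4\gamma_hh^{-1}\|\psi\|\,\|b-\mu(b)\|\big).
\end{align*}
The trace is conserved, so letting $t\to\infty$ shows that
$\mu(\rho)=\tr T=1$. For $t\leq1/\gamma_h$, contractivity and
$1=\tr T\leq\|T\|_{\Lone}$ give
\[
 \|e^{t\cL}T-\Pi\|_{\Lone}\leq2\|T\|_{\Lone}
 \leq2e\,e^{-\gamma_ht}\|T\|_{\Lone}.
\]
Together with \eqref{eq:bG}, these bounds prove \eqref{eq:main} with the
constant \eqref{eq:const}.

To see that the rate is sharp, take $f\in D(Q)$ with $Qf=-\gamma_hf$ and
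$\|f\|=1$. Then $f$ is smooth and $\mu(f)=0$. The kernel
$r(x,y)=1+f(x)$ has trace one and satisfies \eqref{eq:assr} with
$G_0=0$. By \eqref{eq:flow},
$e^{t\cL}T-\Pi=e^{-\gamma_ht}f\otimes1$, whose trace norm is exactly
$e^{-\gamma_ht}$.
\end{proof}

\noindent
{\bf Remark.} The shorter argument loses at most an absolute factor in
the constant. In \cite[Remark~2]{BZ}, the entry corresponding to
$(8\gamma_h/h)^{1/2}\|\psi\|$ is $2A\mathcal V(1+\gamma_h)^{1/2}$. Here
$\mathcal V=\|\sigma/(\nu\la x\ra)\|_{L^2(dx)}$, and $A$ is the best
constant in
\[
 \|\la x\ra g\|^2\leq
 A^2\big(\|g\|^2+\tfrac12h\|\nu^{-2}(\nu^2g)'\|^2\big).
\]
Choose $\psi$ with $\mu(\psi)=0$ and solve $-Q\beta=\psi$. The equality
in \eqref{eq:trace}, which does not depend on the sign of $\beta'$,
gives
\[
 \tfrac2h\|\psi\|^2=\int_\RR\sigma\beta'\,ds
 \leq\mathcal V\,\|\la x\ra\beta'\|
 \leq A\mathcal V\big(\tfrac2h(\gamma_h^{-1}+1)\big)^{1/2}\|\psi\| .
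\]
Hence $(8\gamma_h/h)^{1/2}\|\psi\|\leq2A\mathcal V(1+\gamma_h)^{1/2}$.

\end{document}
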